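# Affine ıquantum groups and twisted Yangians: isomorphism of completions and of module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Wang and Zhang proved that a split twisted Yangian is the associated graded algebra of an affine ıquantum group. We prove that the two algebras are already isomorphic after completion, by an explicit map. When $q$ is not a root of unity, the same formulas give an isomorphism between categories of finite-dimensional modules. Both results hold in all split types, including $G_2$, and in the quasi-split types $A_{2n-1}$, $D_n$, $E_6$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$ and symmetrizer $(d_i)$. Let $\tau$ be a diagram involution with $c_{i,\tau i}\ne-1$ for all $i$. This allows $\tau=\mathrm{id}$ in every type (the *split* case), and $\tau\neq\mathrm{id}$ in types $A_{2n-1},D_n,E_6$.

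Let $U$ be the corresponding affine ıquantum group over $\mathbb C(v)$. Let $U_{\mathcal A}$ be its integral form over $\mathcal A=\mathbb C[v]_{(v-1)}$. Let $Y$ be the twisted Yangian, a graded $\mathbb C[\hbar]$-algebra, and let $\widehat Y=\prod_nY_n$ be its completion.

**Known results.** In the split case, Lu, Wang and Zhang [LWZ, Theorem A] construct a decreasing filtration $\mathbf K_\bullet$ of $U_{\mathcal A}$ and an isomorphism $Y\cong\operatorname{gr}_{\mathbf K}U_{\mathcal A}$. Lu and Zhang [LZ, Theorem A] extend this degeneration to the three quasi-split families above. Conner and Guay [CG] had earlier treated Olshanski's twisted Yangians in the R-matrix presentation.

Subsequent work identifies $Y$ with a coideal subalgebra of the Yangian [Lu1, HL], compares it with R-matrix presentations [R1, R2], and classifies the coideal quantizations of twisted current algebras [Lu2]. The known comparison between $Y$ and $U$ has remained at the level of associated graded algebras.

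For ordinary Yangians and quantum loop algebras much more is true. Gautam and Toledano Laredo proved that suitable completions are isomorphic [GTL1], and that suitable categories of finite-dimensional modules are equivalent [GTL2]. To my knowledge, neither theorem was known for any of the pairs $(U,Y)$ considered here.

**New results.** We prove both. The notation and the filtration are recalled in §2.

**Theorem 1.** *Put $v=e^{\hbar/2}$. Formulas (3.2) define an injective algebra homomorphism $\Phi:U_{\mathcal A}\to\widehat Y$. It induces isomorphisms*
$$U_{\mathcal A}/\mathbf K_n\ \cong\ Y/Y_{\ge n}\quad(n\ge0),\qquad \varprojlim U_{\mathcal A}/\mathbf K_n\ \cong\ \widehat Y .$$
*The map $\operatorname{gr}\Phi$ sends the degree $r$ classes of $B_i[X(X-1)^r]$ and $\Theta_i[X(X-1)^r]$ to $b_{i,r}$ and $h_{i,r}$. In the split case it is therefore the inverse of the isomorphism of [LWZ, Theorem A].*

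Now let $\hbar_0\in\mathbb C$ be such that $q=e^{\hbar_0/2}$ is not a root of unity. Put $Y_{\hbar_0}=Y/(\hbar-\hbar_0)$. Let $U_q$ be the complex algebra given by the Drinfeld presentation of $U$ at $v=q$.

A finite-dimensional module over either algebra has a finite *spectrum*. It consists of the poles of the currents and of the inverse Cartan currents (§6). Call a nonempty set $\Pi\subset\mathbb C$ *admissible* if
$$\Pi=-\Pi=\Pi+\hbar_0/2\quad\text{and}\quad\exp\text{ is injective on }\Pi .$$

**Theorem 2.** *Let $\Pi$ be admissible. Formulas (3.2) define an isomorphism between the following categories, which is the identity on underlying vector spaces:*

* *finite-dimensional $Y_{\hbar_0}$-modules with spectrum in $\Pi$;*
* *finite-dimensional $U_q$-modules of type one with spectrum in $e^\Pi$.*

"Type one" is a sign condition defined in §6. It is vacuous in the split case.

**Corollary 3.**

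1. *In the split case, every finite-dimensional $U_q$-module whose spectrum avoids $-e^{\hbar_0\mathbb Z/4}$ comes from a $Y_{\hbar_0}$-module by (3.2).*
2. *For all but countably many $\hbar_0$, a given finite-dimensional module over $Y/(\hbar-1)$ yields a $U_q$-module on the same space, with the same submodules.*
3. *The category of finite-dimensional type one $U_q$-modules with spectrum in $q^{\mathbb Z}$ does not depend on the non-root of unity $q$.*

**Method and scope.** The shape of the formulas, the use of the Gamma function and the non-congruence condition on $\Pi$ are modelled on [GTL1, GTL2]. The new difficulty is that the Serre relations of $U$ have complicated lower-order terms. In §4 we show that they follow from the other relations for our map, without computing those terms. The evaluation $\ell$ used there is suggested by the Feigin–Odesskii wheel conditions for shuffle algebras.

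We do not treat $A_{2n}$ with $\tau\ne\mathrm{id}$, and we make no claim about coideal structures.

## 2. The two algebras

Put
$$\hbar_i=d_i\hbar,\qquad a_{ij}=\tfrac12\hbar_ic_{ij},\qquad a'_{ij}=a_{\tau i,j},\qquad v_i=v^{d_i},\qquad v_{ij}=v_i^{c_{ij}},\qquad [n]_i=\frac{v_i^n-v_i^{-n}}{v_i-v_i^{-1}}.$$
The quantities $a_{ij},a'_{ij},v_{ij}$ are symmetric in $i,j$. We write the Drinfeld presentations using test functions.

### 2.1. The twisted Yangian

Let $\mathcal H$ be the commutative $\mathbb C[\hbar]$-algebra with generators $h_{i,r}$ ($i\in I$, $r\ge0$) and relations $h_{\tau i,r}=(-1)^{r+1}h_{i,r}$. Put
$$h_i(u)=1+\hbar_i\sum_{r\ge0}h_{i,r}u^{-r-1}=\exp\Big(-\sum_{n\ge1}\nu_i[x^n]\frac{u^{-n}}n\Big).$$
This defines $\nu_i[x^n]$ for $n\geq1$. Put also $\nu_i[1]=0$ and $h_i[x^r]=h_{i,r}$, and extend both brackets linearly. Then
$$\nu_{\tau i}[\phi(x)]=\nu_i[\phi(-x)],\qquad \nu_i[\phi]\equiv-\hbar_i\,h_i[\phi']\pmod{\hbar^2}.\tag{2.1}$$

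Take further generators $b_{i,r}$ ($r\ge0$). For a word $w=(i_1,\dots,i_n)$ and $F\in\mathcal H[x_1,\dots,x_n]$, define $b_w[F]$ additively by
$$b_w[x_1^{r_1}\cdots x_n^{r_n}\eta]=b_{i_1,r_1}\cdots b_{i_n,r_n}\,\eta\qquad(\eta\in\mathcal H).$$
**Cartan coefficients are always placed on the right.** Put
$$(D_{ij}\phi)(x)=\phi(x-a_{ij})-\phi(x+a_{ij})+\phi(-x+a'_{ij})-\phi(-x-a'_{ij}).$$

Let $Y'$ be the algebra generated by $\mathcal H$ and the $b_{i,r}$ with the following relations, for all polynomials $\phi,f,F$:
$$[\nu_i[\phi],b_j[f]]=b_j[f\,D_{ij}\phi],\tag{Y1}$$
$$b_{ij}[(x_2-x_1+a_{ij})F(x_1,x_2)]+b_{ji}[(x_2-x_1+a_{ij})F(x_2,x_1)]=\delta_{j,\tau i}\,h_j[2xF(-x,x)],\tag{Y2}$$
$$b_{ij}[F(x_1,x_2)]-b_{ji}[F(x_2,x_1)]=\delta_{j,\tau i}\,h_j[F(-x,x)]\qquad(c_{ij}=0).\tag{Y3}$$
Relation (Y1) is imposed after dividing both sides by $\hbar$. It is the logarithmic form of
$$h_i(u)\,b_j[f]\,h_i(u)^{-1}=b_j\Big[f\cdot\frac{(u-x+a_{ij})(u+x-a'_{ij})}{(u-x-a_{ij})(u+x+a'_{ij})}\Big].$$
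Clearing denominators here gives the $h$–$b$ relations of [LWZ, LZ].

For $c_{ij}<0$ put $m=1-c_{ij}$ and
$$s[f]=s_{ij}[f]=P_{ij}(-\operatorname{ad}b_{i,0})(b_j[f])\qquad(f\in\mathbb C[x]).$$
Here $P_{ij}(T)=T^2$ if $\tau i\ne i$. If $\tau i=i$, then $P_{ij}$ is $T^2+1$, $T^3+4T$ or $T^4+10T^2+9$ for $m=2,3,4$ respectively. We extend $s$ to $\mathcal H[x]$ with coefficients on the right.

The twisted Yangian $Y$ is the quotient of $Y'$ by all $s_{ij}[f]$; see [LWZ, Theorem C and §7] and [LZ, §3]. The relations for general $f$ follow from those for $f=1$ by bracketing with a suitable linear combination of the $\nu_p[x^2]$, $p\in I$.

Both $Y'$ and $Y$ are graded by $\deg\hbar=1$ and $\deg h_{i,r}=\deg b_{i,r}=r$. Hats denote degree completions. In the completions, test functions may be power series with coefficients in $\widehat{\mathcal H}$.

### 2.2. The affine ıquantum group

Let $\mathcal T$ be the commutative $\mathbb C(v)$-algebra generated by $H_{i,n}$ ($n\ge1$) and $K_i$, subject to $K_iK_{\tau i}=1$, and to $K_i=1$ if $\tau i=i$. Put
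$$\theta_i(X)=K_i\exp\Big((v_i-v_i^{-1})\sum_{n\ge1}H_{i,n}X^{-n}\Big),\qquad
\Theta_i[f]=\frac{\mathrm{CT}\,\big(f(X)(\theta_i(X)-\theta_{\tau i}(X^{-1}))\big)}{v_i-v_i^{-1}},$$
where $f$ is a Laurent polynomial and CT is the constant term. In the split case, $\Theta_i[X^n]$ is the generator $\Theta_{i,n}$ of [LWZ] for $n>0$.

Take further generators $B_{i,k}$ ($k\in\mathbb Z$), and define $B_w[F]$ for $F\in\mathcal T[X_1^{\pm1},\dots,X_n^{\pm1}]$ as before. Let $U'$ be generated by $\mathcal T$ and the $B_{i,k}$ with relations
$$K_iB_{j,k}K_i^{-1}=v_i^{c_{ij}-c_{\tau i,j}}B_{j,k},\qquad [H_{i,n},B_{j,k}]=\frac{[nc_{ij}]_i}nB_{j,k+n}-\frac{[nc_{\tau i,j}]_i}nB_{j,k-n},\tag{U1}$$
$$\begin{aligned}B_{ij}[(X_2-v_{ij}^{-1}X_1)F(X_1,X_2)]&+B_{ji}[(X_2-v_{ij}^{-1}X_1)F(X_2,X_1)]\\&=\delta_{j,\tau i}\,v_{ij}^{-1}\,\Theta_j[(X-X^{-1})F(X^{-1},X)],\end{aligned}\tag{U2}$$
$$B_{ij}[F(X_1,X_2)]-B_{ji}[F(X_2,X_1)]=\delta_{j,\tau i}\,\Theta_j[F(X^{-1},X)]\qquad(c_{ij}=0).\tag{U3}$$

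By [LW, Z, MLWZ], $U$ is the quotient of $U'$ by Serre relations attached to the pairs with $c_{ij}<0$. See [LWZ, Proposition 3.1] for the split case. For $\tau\ne\mathrm{id}$ see [LZ, Proposition 4.1]; we normalize the generators so that (U1)–(U3) hold as written.

We use only the following two features of the Serre relations.

* **(S1)** Each is a linear combination of products of one $B_{j,\bullet}$, at most $m$ factors $B_{i,\bullet}$, and Cartan generators. Cartan generators occur only in terms with fewer than $m$ factors $B_{i,\bullet}$. The coefficients are regular at nonzero $v$ that are not roots of unity.
* **(S2)** For all $k,l\in\mathbb Z$, one of them is, up to a nonzero constant,
$$S_{k,l}=\sum_{r=0}^m(-1)^r\begin{bmatrix}m\\r\end{bmatrix}_iB_{i,k}^rB_{j,l}B_{i,k}^{m-r}+\big(\text{a }\mathbb C[v^{\pm1}]\text{-combination of shorter words in }B_{i,k},B_{j,l}\big).$$

We write $S[\sum_l X^l\eta_l]=\sum_l S_{0,l}\,\eta_l$ for $\eta_l\in\mathcal T$.

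The form $U_{\mathcal A}$ is the $\mathcal A$-subalgebra generated by the $B_{i,k}$, $H_{i,n}$, $K_i$ and $(K_i-1)/(v-1)$. Assign *orders* as follows:

* $v-1$ has order $1$;
* $B_i[f]$ and $\Theta_i[f]$ have order $n$ if $f\in(X-1)^n\mathbb C[X^{\pm1}]$;
* an arbitrary element of $U_{\mathcal A}$ has order $0$.

Let $\mathbf K_n$ be the span of all products of total order at least $n$.

In the split case this is the filtration of [LWZ, §4.4]. Indeed, the subspace generating their filtration in order $n$ is spanned by the $\Theta_i[f]$ and by brackets $[B_{i_1,0},[\dots,B_{i_r}[f]]\dots]$, with $(X-1)^n\mid f$; see the proof of their Theorem A.

### 2.3. Classical limits

Let $\mathsf e_i,\mathsf f_i,\mathsf h_i$ be Chevalley generators of $\mathfrak g$, let $\mathfrak h$ be the Cartan subalgebra, and let $\alpha_i$ be the simple roots. Let $\omega$ be the involution
$$\mathsf e_i\mapsto-\mathsf f_{\tau i},\qquad\mathsf f_i\mapsto-\mathsf e_{\tau i},\qquad\mathsf h_i\mapsto-\mathsf h_{\tau i}.$$
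Extend it by $u\mapsto-u$ and $t\mapsto t^{-1}$. Put $\mathfrak a=\mathfrak g[u]^\omega$ and $\mathfrak l=\mathfrak g[t^{\pm1}]^\omega$, and write $\mathcal U$ for enveloping algebras.

Besides the presentations, we use two known facts. (Our Chevalley generators are those of [LZ], relabelled by $\tau$.)

* **(F1)** [LWZ, Theorem B, Proposition 4.5, §7], [LZ, §3.2]. The algebra $Y$ is free over $\mathbb C[\hbar]$, and $Y/\hbar Y\cong\mathcal U(\mathfrak a)$ via
$$b_{i,r}\mapsto-(1+\omega)\mathsf e_iu^r,\qquad h_{i,r}\mapsto(1+\omega)\mathsf h_iu^r.$$
* **(F2)** [Ko, Theorem 10.8], [LWZ, §3.2], [LZ, §4]. The algebra $U_{\mathcal A}$ is free over $\mathcal A$, and $U_{\mathcal A}/(v-1)\cong\mathcal U(\mathfrak l)$ via
$$B_{i,k}\mapsto-(1+\omega)\mathsf e_it^k,\qquad H_{i,n}\mapsto(1+\omega)\mathsf h_it^n,\qquad \frac{K_i-1}{v-1}\mapsto(1+\omega)\mathsf h_i.$$

In particular, the classical limit of $\Theta_i[f]$ is $(1+\omega)\mathsf h_if(t)$.

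## 3. The map and the quadratic relations

Put $v=e^{\hbar/2}$ and $\gamma(y)=1/\Gamma\big(1+\frac{y}{2\pi\sqrt{-1}}\big)$. The function $\gamma$ is entire, $\gamma(0)=1$, and its zeros lie in $2\pi\sqrt{-1}\,\mathbb Z\setminus\{0\}$. The reflection formula gives
$$y\,\gamma(y)\gamma(-y)=e^{y/2}-e^{-y/2}.\tag{3.1}$$
Define
$$g_i(u)=\exp\nu_i[\log\gamma(u-x)],\qquad
\rho_i(u)=\frac{e^{-a_{i,\tau i}/4}\,\gamma(2u)}{\gamma(-\hbar_i)\,\gamma(2u+a_{i,\tau i})},$$
where $\nu_i$ acts on the variable $x$. Since $\nu_i[x^n]\in\hbar\mathcal H$ has degree $n$, both series lie in $1+\hbar\widehat{\mathcal H}[[u]]$. Our map is
$$\boxed{\ \Phi(K_i)=e^{-\nu_i[x]/2},\qquad\Phi(H_{i,n})=-\frac{\nu_i[e^{nx}]}{n(v_i-v_i^{-1})},\qquad\Phi(B_{i,k})=b_i\big[e^{kx}\rho_i(x)g_i(x)\big].\ }\tag{3.2}$$
By (2.1), the first two formulas define a homomorphism on $\mathcal T$.

**Lemma 3.1.** *For every Laurent polynomial $f$,*
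$$\Phi(\Theta_i[f])=\frac{\hbar_i}{v_i-v_i^{-1}}\;h_i\big[f(e^x)\,g_i(x)\,g_{\tau i}(-x)\big].\tag{3.3}$$

*Proof.* After multiplication by $v_i-v_i^{-1}$, both sides are universal series in the elements $\nu_i[x^n]$, $n\ge1$. The first $N$ power sums in $N$ variables are algebraically independent. So it suffices to take $\nu_i[\phi]=\sum_{k=1}^N(\phi(z_k)-\phi(0))$, with $N$ arbitrary and the $z_k$ small complex numbers. Then (3.1) gives
$$h_i(u)g_i(u)g_{\tau i}(-u)=R(e^u),\qquad R(X)=\prod_ke^{-z_k/2}\,\frac{X-e^{z_k}}{X-1}.$$
The expansions of $R$ at $\infty$ and at $0$ are $\Phi(\theta_i(X))$ and $\Phi(\theta_{\tau i}(X^{-1}))$. Hence the left side becomes the sum of the residues of $f(X)R(X)\,dX/X$ on $\mathbb C^\times$. The right side becomes the sum of the residues of $f(e^u)R(e^u)\,du$ near $0$. These are equal. ∎

Exponentiating (Y1) gives $g_i(u)\,b_j[f]=b_j[f\lambda_{ij}(u,x)]\,g_i(u)$, where
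$$\lambda_{ij}(u,x)=\frac{\gamma(u-x+a_{ij})\,\gamma(u+x-a'_{ij})}{\gamma(u-x-a_{ij})\,\gamma(u+x+a'_{ij})}.$$
Therefore, for $w=(i_1,\dots,i_n)$,
$$\Phi(B_w[F])=b_w[F(e^{x_1},\dots,e^{x_n})\,G_w],\qquad G_w=\prod_p\rho_{i_p}(x_p)g_{i_p}(x_p)\prod_{p<r}\lambda_{i_pi_r}(x_p,x_r).\tag{3.4}$$
Here $\Phi$ is also applied to the coefficients of $F$.

**Proposition 3.2.** *Formulas (3.2) define a homomorphism $\Phi:U'\to\widehat{Y'}[\hbar^{-1}]$.*

*Proof.* Write $a=a_{ij}$ and $a'=a'_{ij}$, so that $v_{ij}=e^a$. Relation (U1) follows from (Y1), because
$$D_{ij}x=2(a'-a),\qquad D_{ij}e^{nx}=-(e^{na}-e^{-na})e^{nx}+(e^{na'}-e^{-na'})e^{-nx}.\tag{3.5}$$

For (U2), apply (3.1) with $y=x_2-x_1+a$. This gives
$$(e^{x_2}-e^{x_1-a})\,G_{ij}=(x_2-x_1+a)\,M_{ij},$$
where
$$M_{ij}=e^{(x_1+x_2-a)/2}\,\gamma(x_1-x_2+a)\gamma(x_2-x_1+a)\,\frac{\gamma(x_1+x_2-a')}{\gamma(x_1+x_2+a')}\,(\rho_ig_i)(x_1)\,(\rho_jg_j)(x_2).$$
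We have $M_{ij}(x_1,x_2)=M_{ji}(x_2,x_1)$. So $\Phi$ carries the left side of (U2) with test function $F$ to the left side of (Y2) with test function $F(e^{x_1},e^{x_2})M_{ij}$.

If $j=\tau i$, then $a'=\hbar_i$, and
$$M_{ij}(-x,x)=e^{-a}\frac{\gamma(2x)\gamma(-2x)}{\gamma(\hbar_i)\gamma(-\hbar_i)}\,g_j(x)g_i(-x)
=v_{ij}^{-1}\,\frac{e^x-e^{-x}}{2x}\,\frac{\hbar_j}{v_j-v_j^{-1}}\,g_j(x)g_{\tau j}(-x).$$
By (3.3), the right sides correspond as well.

Finally, let $c_{ij}=0$. Then $G_{ij}(x_1,x_2)=G_{ji}(x_2,x_1)$. If also $j=\tau i$, then
$$G_{ij}(-x,x)=\frac{\hbar_j}{v_j-v_j^{-1}}\,g_j(x)g_{\tau j}(-x).$$
So $\Phi$ carries (U3) with test function $F$ to (Y3) with test function $F(e^{x_1},e^{x_2})G_{ij}$. ∎

## 4. The Serre relations

Fix $i,j$ with $c_{ij}<0$, and put $m=1-c_{ij}$. By our assumption on $\tau$, we have $j\ne\tau i$.

An *expression* is a family $E=(F_w)$ of test functions, indexed by the words that consist of one letter $j$ and at most $m$ letters $i$. On the Yangian side the $F_w$ are polynomials over $\mathcal H$, and the *value* of $E$ is $|E|=\sum b_w[F_w]\in Y'$. On the quantum side they are Laurent polynomials over $\mathcal T$, and $|E|=\sum B_w[F_w]\in U'$. We regard $s[f]$, $S[f]$ and $S_{k,l}$ as expressions in the evident way.

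Let $w_0=(j,i,\dots,i)$, of length $m+1$. On the two sides respectively, put
$$\ell(E)=F_{w_0}\big(x,\;x+\tfrac{m-1}2\hbar_i,\;x+\tfrac{m-3}2\hbar_i,\dots,\;x-\tfrac{m-1}2\hbar_i\big),$$
$$\ell(E)=F_{w_0}\big(X,\;v_i^{m-1}X,\;v_i^{m-3}X,\dots,\;v_i^{1-m}X\big).$$
The map $\ell$ is linear over the Cartan algebra. It satisfies $\ell(s[f])=f$ and $\ell(S_{k,l})=X^{mk+l}$.

**Lemma 4.1.** *If $|E|\in Y'$ maps to zero in $Y$, then $|E|=s[\ell(E)]$ in $Y'$. If $|E|\in U'$ maps to zero in $U$, then $|E|=S[\ell(E)]$ in $U'$.*

*Proof.* We treat $U$ first. After subtracting $S[\ell(E)]$, we may assume $\ell(E)=0$. We must show $|E|=0$.

*Step 1: elementary expressions.* Insert a relation (U2) at two adjacent positions of a word, and move all Cartan factors to the right using (U1). Call the resulting expression *elementary*. Its value is zero. Its $w_0$-component is divisible by $X_2-v_i^{m-1}X_1$, or by $X_{p+1}-v_i^{-2}X_p$ for some $p\ge2$. So $\ell$ vanishes on it.

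*Step 2: straightening.* Fix $p\le m$ and $k\in\mathbb Z$. Consider the free $\mathcal A$-module on the monomials with $p$ factors $B_{i,\bullet}$, one factor $B_{j,\bullet}$, and all indices at least $k$. Let $Q$ be its quotient by the insertions of left sides of (U2) with $F=X_1^rX_2^{r'}$ and $r,r'\ge k$. The module $Q$ is graded by the sum of the indices, and each graded piece is finitely generated.

Modulo $v-1$, these relations say that $[B_{i,r},B_{j,r'}]$ and $[B_{i,r},B_{i,r'}]$ depend only on $r+r'$. The second bracket is then both symmetric and antisymmetric in $r,r'$, so it vanishes. It follows that $Q/(v-1)Q$ is spanned by
$$B_{i,r_1}\cdots B_{i,r_{p-n}}\,(\operatorname{ad}B_{i,k})^n(B_{j,l}),\qquad 0\le n\le p,\quad k\le r_1\le\dots\le r_{p-n},\quad l\ge k.\tag{4.1}$$
When $n=p=m$, replace (4.1) by the leading part of $S_{k,l}$, which agrees with it modulo $v-1$ up to sign. By Nakayama's lemma, the resulting elements span $Q$.

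Apply this to $E$ successively for $p=m,m-1,\dots,0$, each time with a sufficiently negative $k=k_p$. Modulo elementary expressions, we obtain
$$E\equiv\sum_lS_{k_m,l}\,\eta_l+E',\qquad\eta_l\in\mathcal T.$$
Here $E'$ is a right $\mathcal T$-linear combination of elements (4.1) with $n<m$ and $k=k_p$. The value $|E'|$ maps to zero in $U$.

*Step 3: $E'=0$.* Suppose not. Multiply $E'$ on the right by a scalar and a monomial in the $K$'s. We can thus arrange that its coefficients are polynomials over $\mathcal A$, not all divisible by $v-1$, in the $H_{i',n}$ and the $(K_{i'}-1)/(v-1)$. For the latter we take one $i'$ from each two-element $\tau$-orbit. By (F2), the classical limits of these variables are linearly independent elements of $\mathfrak h[t^{\pm1}]$.

Pass to the classical limit inside $\mathcal U(\mathfrak g[t^{\pm1}])$, graded by height in the root lattice. Let $p$ be maximal such that some element (4.1) has a nonzero coefficient. The component of height $p+1$ is then a nontrivial right $\mathcal U(\mathfrak h[t^{\pm1}])$-linear relation among the elements
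$$(\mathsf e_it^{r_1})\cdots(\mathsf e_it^{r_{p-n}})\cdot\big((\operatorname{ad}\mathsf e_i)^n\mathsf e_j\big)t^{nk_p+l}.$$
Since $(\operatorname{ad}\mathsf e_i)^n\mathsf e_j\neq0$ for $n<m$, this contradicts the PBW theorem.

Thus $E'=0$. Then $0=\ell(E)=\sum_lX^{mk_m+l}\eta_l$, so all $\eta_l$ vanish and $|E|=0$.

The proof for $Y$ is the same. Take $k=0$ throughout, use the graded Nakayama lemma over $\mathbb C[\hbar]$ in Step 2, and use (F1) in Step 3. ∎

**Proposition 4.2.** *The composite $U'\to\widehat{Y'}[\hbar^{-1}]\to\widehat Y[\hbar^{-1}]$, again denoted $\Phi$, factors through $U$.*

*Proof.* By (S1) and (U1), each Serre relation is the value of an expression. By Lemma 4.1, it suffices to show that $\Phi(S_{0,l})=0$ for all $l$.

Put $\beta=m\alpha_i+\alpha_j$. It is primitive in the root lattice and is not a root. So no multiple of $\beta$ or of $\tau\beta$ is a root.

Let $p\in I$ and $f\in\mathbb C[X^{\pm1}]$. By (U1), $[H_{p,1},S[f]]$ is the value of an expression, and it vanishes in $U$. Lemma 4.1 gives
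$$[H_{p,1},S[f]]=S[\phi_pf]\quad\text{in }U',\tag{4.2}$$
where $\phi_p\in\mathcal A[X^{\pm1}]$ satisfies $\phi_p\equiv\beta(\mathsf h_p)X-\beta(\mathsf h_{\tau p})X^{-1}$ modulo $v-1$.

The elements $\Phi(S_{0,l})$ lie in $\widehat Y$. Suppose they are not all zero, and let $\hbar^N$ be the largest power of $\hbar$ dividing all of them. By (F1), we get a nonzero linear map
$$\mathbb C[X^{\pm1}]\to\widehat{\mathcal U(\mathfrak a)},\qquad f\mapsto\hbar^{-N}\Phi(S[f])\bmod\hbar.\tag{4.3}$$
The inverse of the symmetrization map gives an embedding
$$\widehat{\mathcal U(\mathfrak a)}\subset\widehat{\mathcal U(\mathfrak g[u])}\hookrightarrow\prod_{n\ge0}\mathfrak g^{\otimes n}[[u_1,\dots,u_n]],\tag{4.4}$$
which is compatible with the adjoint action.

Choose a weight basis of $\mathfrak g$. Take a tensor of basis vectors, of weights $\mu_1,\dots,\mu_n$, whose coefficient in (4.3) is a nonzero map
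$$\sigma:\mathbb C[X^{\pm1}]\to\mathbb C[[u_1,\dots,u_n]].$$
Each $\mu_k$ is a root or zero. By (2.1), $\Phi(H_{p,1})\equiv\mathsf h_pe^u-\mathsf h_{\tau p}e^{-u}$ modulo $\hbar$. So (4.2) implies, for all $\xi\in\mathfrak h$,
$$\sigma\big((\beta(\xi)X-\beta(\tau\xi)X^{-1})f\big)=L(\xi)\,\sigma(f),\qquad L(\xi)=\sum_{k=1}^n\big(\mu_k(\xi)e^{u_k}-\mu_k(\tau\xi)e^{-u_k}\big).\tag{4.5}$$
The power series ring is a domain. Hence $\beta(\xi)=\beta(\tau\xi)=0$ forces $L(\xi)=0$. Therefore every $\mu_k$ lies in the span of $\beta$ and $\tau\beta$.

*Case 1: $\tau\beta=\beta$.* This always holds in the split case. Here all $\mu_k$ are zero, and $\tau j=j$.

Give $Y$ the $\mathbb Z/2$-grading in which the $b_{j,r}$ are odd and all other generators are even. Then $\Phi(S[f])$ is odd. In the classical limit, this grading is the parity of the coefficient of $\alpha_j$ in the weight. So $\sum_k\mu_k\ne0$, a contradiction.

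*Case 2: $\tau\beta\ne\beta$.* Then $\beta$ and $\tau\beta$ are linearly independent. Choose $\xi$ with $\beta(\xi)=1$ and $\beta(\tau\xi)=0$. By (4.5),
$$\sigma(Xf)=L(\xi)\sigma(f),\qquad\sigma(X^{-1}f)=L(-\tau\xi)\sigma(f).$$
Hence $L(\xi)L(-\tau\xi)=1$.

So $L(\xi)$ is a unit of $\mathbb C[e^{\pm u_1},\dots,e^{\pm u_n}]$, and therefore has exactly one term. Thus, for some $k$, exactly one of $\mu_k(\xi)$ and $\mu_k(\tau\xi)$ is nonzero. But $\mu_k=\mu_k(\xi)\beta+\mu_k(\tau\xi)\tau\beta$. So $\mu_k$ is a nonzero multiple of $\beta$ or of $\tau\beta$, again a contradiction. ∎

For Theorem 2 we need an identity that holds before the Serre relations are imposed. Put
$$W(x)=G_{w_0}\big(x,\;x+\tfrac{m-1}2\hbar_i,\dots,\;x-\tfrac{m-1}2\hbar_i\big).$$

**Corollary 4.3.** *Let $E$ be an expression whose value is a Serre relation of $U$, obtained by moving its Cartan factors to the right. Then*
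$$\Phi(|E|)=s\big[\ell(E)(e^x)\,W(x)\big]\qquad\text{in }\widehat{Y'}[\hbar^{-1}].\tag{4.6}$$

*Proof.* By (S1), $\ell(E)$ has scalar coefficients. By (3.4), $\Phi(|E|)$ is the value of the power series expression $(F_w(e^{x_1},e^{x_2},\dots)G_w)_w$. Multiply it by a power of $\hbar$ to clear denominators. By Proposition 4.2 and (F1), its value maps to zero in $\widehat Y$. Now apply Lemma 4.1 to each homogeneous component, with $\deg x_p=1$. ∎

## 5. Proof of Theorem 1

Proposition 4.2 gives a homomorphism $\Phi:U\to\widehat Y[\hbar^{-1}]$. By (2.1), it maps $U_{\mathcal A}$ into $\widehat Y$. By (F1) and (F2), its reduction modulo $\hbar$ is the map
$$\bar\Phi:\mathcal U(\mathfrak l)\to\widehat{\mathcal U(\mathfrak a)},\qquad t\mapsto e^u.$$

**Injectivity.** Under symmetrization, as in (4.4), $\bar\Phi$ becomes the substitution $t_k=e^{u_k}$ in Laurent polynomials. So $\bar\Phi$ is injective. By (F2), a nonzero element of $U_{\mathcal A}$ is a power of $v-1$ times an element with nonzero classical limit. Since $\widehat Y$ has no $\hbar$-torsion, $\Phi$ is injective.

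**Filtrations.** Let $f=(X-1)^rf_0$. By (3.2) and (3.3),
$$\Phi(B_i[f])\equiv f_0(1)\,b_{i,r},\qquad\Phi(\Theta_i[f])\equiv f_0(1)\,h_{i,r}\pmod{\widehat Y_{\ge r+1}}.$$
This proves $\Phi(\mathbf K_n)\subset\widehat Y_{\ge n}$ and the assertion about $\operatorname{gr}\Phi$. We obtain maps $\Phi_n:U_{\mathcal A}/\mathbf K_n\to Y/Y_{\ge n}$.

**The map $\Phi_n$ is bijective modulo $\hbar$.** Put $\mathfrak l_n=\mathfrak l\cap(t-1)^n\mathfrak g[t^{\pm1}]$. It is spanned by the elements $(1+\omega)\mathsf h_if$ and $(1+\omega)\mathsf e_\alpha f$, where $(t-1)^n\mid f$ and $\mathsf e_\alpha$ is a positive root vector. We have
$$[(1+\omega)\mathsf e_i,(1+\omega)\mathsf e_\alpha f]=(1+\omega)[\mathsf e_i,\mathsf e_\alpha]f-(1+\omega)[\mathsf f_{\tau i},\mathsf e_\alpha]f.$$
Induction on height shows that $\mathfrak l_n$ lies in the image $\bar{\mathbf K}_n$ of $\mathbf K_n$ in $\mathcal U(\mathfrak l)$. Hence $\bar{\mathbf K}_n$ is the span of the products $\mathfrak l_{n_1}\cdots\mathfrak l_{n_r}$ with $\sum n_k\ge n$.

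The substitution $t=e^u$ is an $\omega$-equivariant filtered isomorphism $\mathfrak g[t^{\pm1}]/(t-1)^n\cong\mathfrak g[u]/u^n$. It restricts to a filtered isomorphism $\mathfrak l/\mathfrak l_n\cong\mathfrak a/\mathfrak a_{\ge n}$. Take enveloping algebras and divide by the $n$-th terms of the induced filtrations. This gives
$$\mathcal U(\mathfrak l)/\bar{\mathbf K}_n\cong\mathcal U(\mathfrak a)/\mathcal U(\mathfrak a)_{\ge n},\tag{5.1}$$
which is the reduction of $\Phi_n$.

**The map $\Phi_n$ is bijective.** Surjectivity follows from (5.1), because $v-1$ is a unit times $\hbar$ and is nilpotent in $Y/Y_{\ge n}$.

We prove injectivity by induction on $n$, the case $n=0$ being trivial. Suppose $\Phi(y)\in\widehat Y_{\ge n}$. By (5.1), $y=y'+(v-1)y''$ with $y'\in\mathbf K_n$. Then $\hbar\Phi(y'')\in\widehat Y_{\ge n}$, so $\Phi(y'')\in\widehat Y_{\ge n-1}$ by (F1). By induction $y''\in\mathbf K_{n-1}$, and so $y\in\mathbf K_n$.

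Passing to the inverse limit completes the proof. ∎

## 6. Finite-dimensional modules

In this section $\hbar=\hbar_0$ and $v=q$. We write $Y'_{\hbar_0}$ and $U'_q$ for the specialized algebras without Serre relations. The space $V$ is finite-dimensional.

### 6.1. Spectra and divisors

A *distribution* is a finite sum $f\mapsto\sum_{p,k}A_{p,k}f^{(k)}(p)$ with $A_{p,k}\in\operatorname{End}V$. Its *support* is the set of points $p$ that occur. A linear map from $\mathbb C[x]$ or $\mathbb C[X^{\pm1}]$ to $\operatorname{End}V$ is a distribution exactly when it kills a nonzero ideal.

**Lemma 6.1.** *On a finite-dimensional $Y'_{\hbar_0}$-module, each $b_i$ is a distribution and each $h_i(u)$ is rational. On a finite-dimensional $U'_q$-module, each $B_i$ is a distribution, and $\theta_i(X)$ and $\theta_{\tau i}(X^{-1})$ are the expansions at $\infty$ and $0$ of one rational function.*

*Proof.* The operator $\operatorname{ad}\nu_i[x^2]$ multiplies the argument of $b_i$ by the nonconstant polynomial $-4(a_{ii}+a'_{ii})x$. Substituting this into the minimal polynomial of that operator gives a nonzero ideal killed by $b_i$.

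Choose $P\ne0$ such that every $b_i$ kills the ideal $(P)$. Take $F=P(x_1)P(x_2)f(x_2)$ in (Y2). This shows that $h_j[\,\cdot\,]$ kills the ideal $(xP(x)P(-x))$, so $h_j(u)$ is rational.

For $U'_q$, argue in the same way with $\operatorname{ad}H_{i,1}$ and (U2). If $\Theta_j$ kills the ideal generated by $P_1\neq0$, then $P_1(X)\theta_j(X)=P_1(X)\theta_{\tau j}(X^{-1})$. Both sides must then be the same Laurent polynomial. ∎

The *spectrum* of a $Y'_{\hbar_0}$-module is the union of the supports of the $b_i$ and the poles of the $h_i(u)^{\pm1}$. The spectrum of a $U'_q$-module is defined in the same way from $B_i$ and $\theta_i$; it lies in $\mathbb C^\times$.

Let $C\subset\operatorname{End}V$ be a commutative subalgebra. A *divisor* is a $C$-valued distribution $\nu$ which, in each local factor of $C$, has the form
$$\nu[\phi]=\sum_p\Big(n_p\phi(p)+\sum_{k\ge1}N_{p,k}\phi^{(k)}(p)\Big),\qquad n_p\in\mathbb Z,\quad\sum_pn_p=0,\quad N_{p,k}\text{ nilpotent}.$$
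This condition is invariant under local holomorphic changes of coordinate.

For $\chi$ holomorphic and nonvanishing near the support, put $\nu\langle\chi\rangle=\exp\nu[\log\chi]$. This does not depend on the branches of the logarithm. It is multiplicative in $\chi$ and equals $1$ on constants. It is a polynomial in the $\chi(p)^{\pm1}$ and finitely many derivatives $\chi^{(k)}(p)$.

Let $R$ be a $C$-valued rational function that is regular and invertible at $\infty$. In each local factor, $R$ is a scalar rational function times the exponential of a nilpotent rational function. Hence
$$\nu[\phi]=\sum_{p\in\mathbb C}\operatorname{Res}_p\big(\phi\,R^{-1}dR\big)$$
is a divisor, supported at the poles of $R^{\pm1}$. Comparing logarithmic derivatives gives $R(u)=R(\infty)\,\nu\langle u-x\rangle$. Conversely, this formula attaches a rational function to every divisor.

For a $Y'_{\hbar_0}$-module, the divisor of $h_i(u)$ is the map $\nu_i$ of §2.1.

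For a $U'_q$-module with spectrum in $e^\Pi$, let $\nu_i$ be the divisor of $\theta_i$, pulled back to $\Pi$ by $X=e^x$. Since $\theta_i(\infty)=K_i$ and $\theta_i(0)=K_i^{-1}$, we have $K_i^2=e^{-\nu_i[x]}$. The module is of *type one* if $K_i=e^{-\nu_i[x]/2}$ for all $i$. If $\tau i=i$, both sides equal $1$.

### 6.2. Proof of Theorem 2

**Step 1: a common description.** A *germ along $\Pi$* is a family of holomorphic germs at the points of $\Pi$. Polynomials in $x$ realize arbitrary finite jets at finitely many points of $\Pi$. So do Laurent polynomials in $e^x$, because $\exp$ is injective on $\Pi$. Hence an identity between distributions supported in $\Pi$ holds for one of these three classes of test functions if and only if it holds for all three. The same is true in several variables.

Define a *datum* on $V$ to be a family $(\nu_i,b_i)_{i\in I}$ such that:

* the $\nu_i$ are divisors with values in one commutative algebra $C$, and $\nu_{\tau i}[\phi(x)]=\nu_i[\phi(-x)]$;
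* the $b_i$ are distributions;
* all supports lie in $\Pi$, and (Y1) holds for all germs along $\Pi$.

By §6.1, a $Y'_{\hbar_0}$-module structure with spectrum in $\Pi$ is the same as a datum satisfying (Y2) and (Y3), where
$$h_i(u)=\nu_i\langle u-x\rangle,\qquad h_i[f]=\hbar_i^{-1}\sum_{p\in\Pi}\operatorname{Res}_p\big(f(u)h_i(u)\,du\big).$$

Likewise, a type one $U'_q$-module structure with spectrum in $e^\Pi$ is the same as a datum $(\nu_i,B_i)$ satisfying (U2) and (U3) in the coordinate $X=e^x$. Here $K_i$ and $H_{i,n}$ are given by (3.2), and
$$\theta_i(e^u)=K_i\,\nu_i\langle e^u-e^x\rangle,\qquad\Theta_i[f]=\frac1{v_i-v_i^{-1}}\sum_{p\in\Pi}\operatorname{Res}_p\big(f(e^u)\theta_i(e^u)\,du\big).$$
Indeed, by (3.5), the relations (U1) for $H_{i,n}$ and $H_{\tau i,n}$ say exactly that (Y1) holds for $\phi=e^{\pm nx}$. By interpolation, (Y1) then holds for all germs. The case $\phi=x$ is the relation for $K_i$.

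**Step 2: the transformation.** The set $\Pi+\Pi=\Pi-\Pi$ contains $0$, is stable under adding $\pm\hbar_0/2$, and contains no zero of $\gamma$. So the functions
$$g_i(u)=\nu_i\langle\gamma(u-x)\rangle,\qquad\rho_i,\qquad\lambda_{ij},\qquad G_w,\qquad M_{ij},\qquad W$$
are holomorphic and invertible when their arguments lie in $\Pi$. Consequently
$$(\nu_i,b_i)\longmapsto(\nu_i,B_i),\qquad B_i[f]=b_i[f(e^x)\rho_ig_i],\tag{6.1}$$
is a bijection on data. Its inverse multiplies test functions by $(\rho_ig_i)^{-1}$.

Formula (3.4) holds on $V$, by exponentiating (Y1) with $\phi=\log\gamma(u-x)$. Formula (3.3) also holds on $V$, because (3.1) gives
$$h_i(u)g_i(u)g_{\tau i}(-u)=\nu_i\big\langle e^{-(u+x)/2}(e^u-e^x)\big\rangle=\theta_i(e^u).$$

The computation in Proposition 3.2 therefore applies. It shows that (U2) for $F$ is (Y2) for $FM_{ij}$, and that (U3) for $F$ is (Y3) for $FG_{ij}$. These relations are right $C$-linear in the test function, and $M_{ij}$ and $G_{ij}$ are invertible. So the two sets of quadratic relations are equivalent under (6.1).

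**Step 3: the Serre relations.** Let $V$ be a $Y'_{\hbar_0}$-module with spectrum in $\Pi$, equipped with the $U'_q$-action from Step 2. We claim that (4.6) holds on $V$.

Return briefly to the formal algebra. Define a homomorphism
$$\pi:\widehat{Y'}[\hbar^{-1}]\to\operatorname{End}(V)((z))$$
by sending a homogeneous element of degree $n$ to $z^n$ times its action on $V$. Thus
$$\pi(\hbar)=z\hbar_0,\qquad\pi(b_i[f])=b_i[f(zx)],\qquad\pi(\nu_i[\phi])=\nu_i[\phi(zx)],\qquad\pi(s[f])=s[f(zx)].$$
On $V$, the map $s$ is a distribution whose support is contained in that of $b_j$.

The series $\pi\Phi(B_{i,k})$ is the Taylor series of the operator obtained from (3.2) by replacing every $\gamma(y)$ by $\gamma(zy)$ and every explicit exponential $e^y$ by $e^{zy}$. By §6.1, that operator is a polynomial, with coefficients in $\operatorname{End}V$, in:

* $z$ and finitely many exponentials $e^{zy}$;
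* finitely many functions $\gamma(zy)^{\pm1}$ and $\gamma^{(r)}(zy)$, with $y\in\Pi+\Pi$.

It is therefore meromorphic in $z\in\mathbb C$ and regular at $z=1$. Its value at $z=1$ is the operator $B_{i,k}$ of (6.1).

For the same reason, the image under $\pi$ of the right side of (4.6) continues meromorphically, and its value at $z=1$ is $s[\ell(E)(e^x)W]$ computed on $V$. The corresponding statements for $\pi\Phi(K_i)$ and $\pi\Phi(H_{i,n})$ are clear from (3.2). For the scalar coefficients they follow from (S1).

Now apply $\pi$ to (4.6). We get two meromorphic functions with the same Laurent expansion at $0$. They are equal, and evaluating at $z=1$ proves the claim.

If $s=0$ on $V$, then all Serre relations of $U_q$ for the pair $(i,j)$ hold, by the claim. Conversely, suppose that they hold. The claim for $S_{0,l}$ gives $s[e^{lx}W]=0$ for every $l\in\mathbb Z$. By interpolation, right $C$-linearity and the invertibility of $W$, we get $s=0$.

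Thus (6.1) is a bijection between the objects of the two categories.

**Step 4: morphisms.** On either side, a linear map is a module homomorphism exactly when it intertwines the data. A map that intertwines the $\nu_i$ also intertwines the $g_i$. It therefore intertwines the $b_i$ if and only if it intertwines the $B_i$. ∎

### 6.3. Proof of Corollary 3

(1) The infinite dihedral group acts on $\mathbb C$ by $x\mapsto\pm x+k\hbar_0/2$, and compatibly on $\mathbb C^\times$. The action on $\mathbb C^\times$ is free outside $\pm e^{\hbar_0\mathbb Z/4}$. Let $\Pi$ be the union of $\frac{\hbar_0}4\mathbb Z$ and one orbit lying over each free orbit. Then $\Pi$ is admissible, and $e^\Pi=\mathbb C^\times\setminus(-e^{\hbar_0\mathbb Z/4})$.

(2) The grading identifies $Y/(\hbar-1)$ with $Y_{\hbar_0}$, multiplying spectra by $\hbar_0$. Let $\Sigma$ be a nonempty finite set containing the spectrum. Then $\Pi=\hbar_0(\pm\Sigma+\frac12\mathbb Z)$ is admissible for all but countably many $\hbar_0$. Both categories in Theorem 2 are closed under submodules, so the submodules correspond.

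(3) Take $\Pi=\frac{\hbar_0}2\mathbb Z$ and rescale to $\hbar=1$. ∎

## References

[CG] P. Conner, N. Guay, *From twisted quantum loop algebras to twisted Yangians*, SIGMA 11 (2015), 040.

[GTL1] S. Gautam, V. Toledano Laredo, *Yangians and quantum loop algebras*, Selecta Math. 19 (2013), 271–336.

[GTL2] S. Gautam, V. Toledano Laredo, *Yangians, quantum loop algebras, and abelian difference equations*, J. Amer. Math. Soc. 29 (2016), 775–824.

[HL] B. Huang, K. Lu, *Quasi-split iYangians: minimalistic presentations and coideal structures*, arXiv:2609.08269.

[Ko] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014), 395–469.

[Lu1] K. Lu, *Minimalistic presentation and coideal structure of twisted Yangians*, arXiv:2511.07136.

[Lu2] K. Lu, *Classification of twisted Yangians as coideal subalgebras of Yangians*, arXiv:2610.25003.

[LW] M. Lu, W. Wang, *A Drinfeld type presentation of affine ıquantum groups I: split ADE type*, arXiv:2009.04542.

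[LWZ] K. Lu, W. Wang, W. Zhang, *Affine ıquantum groups and twisted Yangians in Drinfeld presentations*, arXiv:2406.05067.

[LZ] K. Lu, W. Zhang, *A Drinfeld type presentation of twisted Yangians of quasi-split type*, arXiv:2408.06981.

[MLWZ] M. Lu, W. Wang, W. Zhang, *Braid group action and quasi-split affine ıquantum groups II: higher rank*, Comm. Math. Phys. 405 (2024).

[R1] V. Regelskis, *Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations*, arXiv:2607.14692.

[R2] V. Regelskis, *Twisted Yangians of quasi-split type DI and Drinfeld type current relations*, arXiv:2611.08357.

[Z] W. Zhang, *A Drinfeld type presentation of affine ıquantum groups II: split BCFG type*, Lett. Math. Phys. 112 (2022).
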